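\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\wg}{\widehat{\g}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\zz}{{\mathcal Z}}
\newcommand{\fusn}{\circledast}
\newcommand{\fil}{{\mathcal F}_\zz}
\newcommand{\fk}{{\mathcal K}}
\newcommand{\gX}{{\mathfrak X}}
\newcommand{\ik}{{\mathfrak I}^{(k)}}
\newcommand{\Pk}{P_+^{(k)}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\se}{{\mathsf e}}
\newcommand{\sff}{{\mathsf f}}
\newcommand{\sh}{{\mathsf h}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
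\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Coinvariants and Kostka polynomials]
{Coinvariants and Kostka polynomials\\ without the fusion rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo, Kedem, Loktev and Miwa identified spaces of coinvariants of
integrable $\wg$-modules with quotients of filtered tensor products. For $\slt$
they showed that the resulting Hilbert polynomials are level-restricted Kostka
polynomials. We give short elementary proofs of both statements, using neither
the fusion rule for conformal blocks nor the structure theory of fusion products.
The first follows from a single $\slt$-triple attached to each marked point.
The second follows by matching a recursion in a polynomial ring with a count of
products of determinants.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the two filtered spaces to be compared. Let $\g$ be a complex
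simple Lie algebra, and let $\zz=(z_1,\dots,z_N)$ be distinct points of $\C$.
The integrable module $L^{(k)}_\lambda(\infty)$ of level $k$, placed at infinity,
is cyclic over $\g[t]=\g\otimes\C[t]$. So is the tensor product
$\fil(V_1,\dots,V_N)$ of cyclic $\g$-modules evaluated at the points $z_i$.
The degree in $t$ therefore filters both modules and all their quotients.
The graded module $V_1*\dots*V_N=\gr\fil(V_1,\dots,V_N)$ is the fusion product
of \cite{FL}.

The main result of \cite{FJKLM} has two parts. The first is the equivalence
theorem, an isomorphism of filtered spaces
\begin{equation}\label{intro1}
L^{(k)}_\lambda(\infty)/X_1\fusn\dots\fusn X_N(\zz)\simeq
\fil\bigl(\pi^{(k)}(\gX_1),\dots,\pi^{(k)}(\gX_N)\bigr)/S(I^{(k)}_\lambda)
\end{equation}
for arbitrary left ideals $\gX_i\subset U(\g)$ (the notation is explained in
Section~\ref{sec:2}). The spaces of conformal coinvariants on $\C P^1$ are a
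special case. The second part computes this special case for $\g=\slt$.
The associated graded space is the corresponding quotient of the fusion product,
and
\begin{equation}\label{intro2}
\ch_q\bigl(\pi_{\xi_1}*\dots*\pi_{\xi_N}/S(I^{(k)}_l)\bigr)=K^{(k)}_{l,\xi}(q),
\end{equation}
the level-restricted Kostka polynomial.

In \cite{FJKLM}, both parts rest on a multiplicative formula for dimensions.
That formula is deduced from a decomposition theorem of Feigin and Fuchs
\cite{FFu}, which contains the fusion rule of \cite{TUY}. The proof of
\eqref{intro2} also needs the description of the dual of the fusion product
\cite{FF1}, the Gordon filtration, and the fermionic formula of \cite{SS2}.
Later B.~Feigin and E.~Feigin \cite{FF3} supplemented \eqref{intro2}, which they
take as known, with a vanishing theorem for higher Lie algebra homology.
Kato and Loktev \cite{KL} and Kato \cite{Kat} realized level-restricted Kostka
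polynomials for more general $\g$ through the theory of Weyl and Demazure modules.

In this paper we prove \eqref{intro1} and \eqref{intro2}, in their original
generality, without any of these tools. From representation theory we use the
presentation of integrable highest weight modules. About Kostka polynomials we
quote two combinatorial formulas, which serve only to recognize the answer.

For \eqref{intro1}, the point is that only $\g$-modules of level at most $k$ can
contribute at $z_i$. This says that a highest weight for the $\slt$ generated by
$f_\theta\otimes(t-z_i)$ and $e_\theta\otimes(t-z_i)^{-1}$ is non-negative, so no
dimensions have to be compared. For \eqref{intro2} we use two estimates.
Differentiating some evident relations of the fusion product gives a recursive
upper bound. Products of $k$ determinants, one product for each restricted path,
give a lower bound. The two bounds agree.

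Several ingredients come from earlier work. The $\slt$-triple at a marked point
is a standard device for conformal blocks; see \cite{Be}. The algebra $A_\xi$ of
Subsection~\ref{sub:upper} was introduced in \cite{FF1}. Our recursion has the
shape of the short exact sequences of fusion products in \cite{FF2,FF3,CV}, and
\cite{FF3} applies induction along these sequences to coinvariants. We need only
a right exact sequence, which we prove directly. The same recursion for
unrestricted Kostka polynomials is due to Biswal \cite{Bi}, with a proof by
Warnaar that we follow in the first half of Lemma~\ref{lem:rec}. The determinants
are the Cox ring generators of Castravet and Tevelev \cite{CT}. The idea of taking
their initial monomials belongs to Sturmfels and Xu \cite{SX}, who use the
Verlinde formula as an input. Our contribution is the direct proof of
\eqref{intro1}, the short proof of the upper bound, and the observation that the
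two elementary bounds suffice.

Section~\ref{sec:2} contains the proof of \eqref{intro1}, and Section~\ref{sec:3}
that of \eqref{intro2}. The multiplicative formula is no longer needed for
either. For completeness we derive it in the Appendix from its special case,
the fusion rule.

\section{The equivalence theorem}\label{sec:2}

In this section we write both sides of \eqref{intro1} as coinvariants of a tensor
product, and then compare them. The result is Theorem~\ref{thm:equiv}.

\subsection{Fusion ideals as annihilators}
Set $U=U(\g[t])$. Let $S$ be the antipode, $U_{\le d}$ the part of $U$ of degree
at most $d$ in $t$, and $B_r$ the two-sided ideal $(\g\otimes t^r\C[t])U$.
For a right ideal $X$ and a module $W$ we abbreviate $W/XW$ to $W/X$.
For two $\g[t]$-modules put
\[
\br{W,M}=(W\otimes M)/\g[t](W\otimes M),
\qquad\text{so that}\quad \br{W,M}^*=\Hom_{\g[t]}(M,W^*).
\]
If $J$ is a left ideal, then $w\mapsto w\otimes1$ induces an isomorphism
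\begin{equation}\label{cyc}
W/S(J)\simeq\br{W,U/J}.
\end{equation}
Indeed, the dual of either side is the subspace of $W^*$ annihilated by $J$.

Let $M(z)$ be the pull-back of a $\g[t]$-module $M$ by the substitution
$t\mapsto t+z$. We regard $\g$-modules as $\g[t]$-modules annihilated by $B_1$;
for them $M(z)$ is the evaluation module. If $V_i$ are $\g$-modules with cyclic
vectors $v_i$, then $\fil(V_1,\dots,V_N)$ is $\bigotimes_iV_i(z_i)$, filtered by
the subspaces $U_{\le d}(v_1\otimes\dots\otimes v_N)$.

Let $\Delta_\zz:U\to U^{\otimes N}$ be the iterated coproduct followed by
$t\mapsto t+z_i$ in the $i$-th factor. The fusion of right ideals $X_i\subset U$ is
\[
X_1\fusn\dots\fusn X_N(\zz)=
\Delta_\zz^{-1}\Bigl(\sum_iU^{\otimes(i-1)}\otimes X_i\otimes U^{\otimes(N-i)}\Bigr).
\]
Suppose that all $X_i$ contain $B_r$, and set $M_i=U/S(X_i)$ and
$M=\bigotimes_iM_i(z_i)$. Since $\Delta_\zz$ commutes with the antipode,
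$S(X_1\fusn\dots\fusn X_N(\zz))$ is the annihilator of $1\otimes\dots\otimes1\in M$.
With $p=\prod_i(t-z_i)$, the Chinese remainder theorem gives
\begin{equation}\label{crt}
\g\otimes\C[t]/(p^r)\simeq\bigl(\g\otimes\C[t]/(t^r)\bigr)^{\oplus N},
\end{equation}
so this vector is cyclic. Hence \eqref{cyc} yields, for every $\g[t]$-module $W$,
\begin{equation}\label{fus}
W/X_1\fusn\dots\fusn X_N(\zz)\simeq\br{W,M}.
\end{equation}

\subsection{Integrable modules}
Let $\g=\gn_+\oplus\hh\oplus\gn_-$, and let $e_\alpha,f_\alpha,\alpha^\vee$ be the
$\slt$-triple of a positive root $\alpha$. The highest root $\theta$ has
$(\theta|\theta)=2$. We write $\pi_\mu$ for the irreducible $\g$-module with
dominant highest weight $\mu$. Fix $k\in\Z_{\ge0}$, and let $\Pk$ be the set of
such $\mu$ with $\mu(\theta^\vee)\le k$.

For $\lambda\in\Pk$, the integrable module $L_\lambda=L^{(k)}_\lambda(\infty)$
carries operators $x\otimes g$, with $x\in\g$ and $g\in\C[t,t^{-1}]$, subject to
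\[
[x\otimes g_1,y\otimes g_2]=[x,y]\otimes g_1g_2+k\,(x|y)\Res_{t=\infty}g_2\,dg_1 .
\]
Its highest weight vector $v_\lambda$ is killed by $\gn_+$ and
$\g\otimes t^{-1}\C[t^{-1}]$. The module is non-negatively graded by the degree in
$t$, and real root vectors act locally nilpotently. Introduce the left ideals
\begin{gather*}
I_\lambda=U\gn_++\sum_{h\in\hh}U(h-\lambda(h)),\qquad
I^{(k)}_\lambda=I_\lambda+U(e_\theta\otimes t)^{k-\lambda(\theta^\vee)+1},\\
J_\lambda=I^{(k)}_\lambda+\sum_{\alpha\text{ simple}}Uf_\alpha^{\lambda(\alpha^\vee)+1}.
\end{gather*}
The standard presentation \cite[Corollary 10.4]{Kac} states that
$L_\lambda=U/J_\lambda$.

\begin{lem}\label{lem:fin}
The space $C_r=L_\lambda/(\g\otimes p^r\C[t])L_\lambda$ is finite-dimensional.
\end{lem}
\begin{proof}
The simply connected group of $\g$ acts on $L_\lambda$. Hence $x\otimes t^n$ is
locally nilpotent whenever $x$ is conjugate to $e_\theta$. Such $x$ span $\g$, so
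$\g\otimes\C[t]/(p^r)$ has a basis $a_1,\dots,a_m$ acting locally nilpotently on
$C_r$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem,
$C_r=\C[a_1]\cdots\C[a_m]v_\lambda$, and this is finite-dimensional.
\end{proof}

Now fix an index $i$ and put $u=t-z_i$. Let $\wg=\g\otimes\C[u,u^{-1}]\oplus\C K$
be the affine Lie algebra defined by the residue at $u=0$. It contains the
$\slt$-triple
\begin{equation}\label{triple}
\se=f_\theta\otimes u,\qquad \sff=e_\theta\otimes u^{-1},\qquad \sh=K-\theta^\vee .
\end{equation}

\begin{lem}\label{lem:local}
For $j\ne i$ let $M_j$ be finite-dimensional $\g[t]$-modules annihilated by $B_r$.
Set $E=\bigotimes_{j\ne i}M_j(z_j)$ and $W=L_\lambda\otimes E$. Then the action of
$\g[t]$ on $W^*$ extends to an action of $\wg$ of level $k$. Under the triple
\eqref{triple}, $W^*$ is a direct product of finite-dimensional irreducible modules.
\end{lem}
\begin{proof}
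Let $x\otimes g(u)$ act on $L_\lambda$ through the expansion of $g$ at $t=\infty$;
only finitely many terms act on a given vector. It also acts on $M_j(z_j)$, because
$u$ is invertible modulo $(t-z_j)^r$. A form with poles only at $z_i$ and $\infty$
has opposite residues there. Thus $\wg$ acts on $W$ with level $-k$, and on $W^*$
with level $k$.

On $L_\lambda$, the operator $\sff$ strictly lowers the degree, while
$\se=f_\theta\otimes t-z_if_\theta$ is a sum of commuting locally nilpotent
operators. On $E$ both are nilpotent, as they shift the eigenvalues of
$\theta^\vee$ by $\pm2$. So both are locally nilpotent on $W$, and $\sh$ is
diagonalizable. It follows that $W$ is a direct sum of finite-dimensional
irreducible $\slt$-modules. Dualizing gives the claim.
\end{proof}

Let $\ik\subset U(\g)$ be the annihilator of $\bigoplus_{\mu\in\Pk}\pi_\mu$.
By \eqref{crt}, the Lie algebra $\g^{\oplus N}$ acts on $C_1^*\subset L_\lambda^*$.

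\begin{prop}\label{prop:level}
Each of the $N$ copies of $\ik$ annihilates $C_1^*$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:fin}, $C_1^*$ is a direct sum of modules
$\bigotimes_j\pi_{\mu_j}(z_j)$. Take one summand and an index $i$, and apply
Lemma~\ref{lem:local} with $M_j=\pi_{\mu_j}$. The inclusion of the summand in
$L_\lambda^*$ gives a nonzero homomorphism $\pi_{\mu_i}(z_i)\to W^*$. The image of
the highest weight vector is nonzero, is killed by $\se$, and has
$\sh$-eigenvalue $k-\mu_i(\theta^\vee)$. Its projection to some finite-dimensional
factor of $W^*$ has the same three properties. Hence $k-\mu_i(\theta^\vee)\ge0$.
\end{proof}

\subsection{Comparison with the filtered tensor product}
For a left ideal $\gX\subset U(\g)$ set $\pi^{(k)}(\gX)=U(\g)/(\gX+\ik)$, with
cyclic vector $1$. This agrees with the definition in \cite{FJKLM}. Indeed,
$U(\g)/\ik=\bigoplus_{\mu\in\Pk}\End\pi_\mu$, and a left ideal of a matrix algebra
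consists of all matrices vanishing on its common kernel. Therefore
\[
\pi^{(k)}(\gX)=\bigoplus_{\mu\in\Pk}\Hom_\C(\pi_\mu^{\gX},\pi_\mu),
\]
where $\pi_\mu^\gX$ is the subspace killed by $\gX$, and $1$ becomes the sum of the
inclusions.

\begin{thm}\label{thm:equiv}
Let $\gX_1,\dots,\gX_N$ be any left ideals of $U(\g)$, and put $X_i=S(\gX_i)+B_1$.
Let $v$ be the cyclic vector of $V=\fil(\pi^{(k)}(\gX_1),\dots,\pi^{(k)}(\gX_N))$.
Then $av_\lambda\mapsto S(a)v$ $(a\in U)$ defines an isomorphism of filtered spaces
\[
L_\lambda/X_1\fusn\dots\fusn X_N(\zz)\simeq V/S(I^{(k)}_\lambda).
\]
\end{thm}
\begin{proof}
Here $M_i=U(\g)/\gX_i$, and $V=\bigotimes_i(M_i/\ik M_i)(z_i)$ is a quotient of $M$.
Since $\g\otimes p\,\C[t]$ kills $M$, any homomorphism $M\to L_\lambda^*$ takes values
in $C_1^*$ and commutes with $\g^{\oplus N}$. By Proposition~\ref{prop:level} it
factors through $V$. Together with \eqref{fus} and \eqref{cyc}, this gives
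\[
L_\lambda/X_1\fusn\dots\fusn X_N(\zz)\simeq\br{L_\lambda,M}
\simeq\br{L_\lambda,V}\simeq V/S(J_\lambda).
\]
A nonzero vector of $V^*$ killed by $I_\lambda$ is a highest weight vector of weight
$\lambda$ in a finite-dimensional $\g$-module. It is therefore killed by
$f_\alpha^{\lambda(\alpha^\vee)+1}$ for all simple $\alpha$. This shows that
$S(J_\lambda)V=S(I^{(k)}_\lambda)V$.

Finally, $av_\lambda\otimes v=v_\lambda\otimes S(a)v$ in $\br{L_\lambda,V}$, so the
isomorphism is the stated one. It matches the filtrations because
$S(U_{\le d})=U_{\le d}$.
\end{proof}

\noindent{\bf Example 1.}\quad
Let $\gX_i$ be the annihilator of the highest weight vector of $\pi_{\lambda_i}$,
where $\lambda_i\in\Pk$. Then $\pi^{(k)}(\gX_i)=\pi_{\lambda_i}$, and
$\br{L_\lambda,V}$ is the space of conformal coinvariants on $\C P^1$ with weights
$\lambda,\lambda_1,\dots,\lambda_N$ at $\infty,z_1,\dots,z_N$
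\cite[Proposition 2.3]{Be}.

\section{The $\slt$ case}\label{sec:3}

In this section $\g=\slt$, with standard basis $e,h,f$. We identify weights with
integers, write $x_n=x\otimes t^n$, and fix $0\le l\le k$.

Let $\xi=(\xi_1\ge\dots\ge\xi_N>0)$ be a partition, and $|\xi|=\sum_i\xi_i$.
If $N\ge2$, we put $b=\xi_{N-1}$, $c=\xi_N$ and
\[
\xi^+=(\xi_1,\dots,\xi_{N-2},b+1,c-1),\qquad
\xi^-=(\xi_1,\dots,\xi_{N-2},b-c),
\]
reordering the parts and dropping zeros. The number $\prod_i(\xi_i+1)$ is smaller
for $\xi^\pm$ than for $\xi$. All inductions on $\xi$ are on this number.

\subsection{A recursion for Kostka polynomials}
For $j\ge0$ let $\nu=\bigl((|\xi|+j)/2,(|\xi|-j)/2\bigr)$, and set
\[
K_{j,\xi}(q)=q^{\sum_i(i-1)\xi_i}K_{\nu\xi}(q^{-1}).
\]
Here $K_{\nu\xi}$ is the Kostka--Foulkes polynomial, taken to be zero if $\nu$ is
not a partition. For $\xi_1\le k$, let $K^{(k)}_{l,\xi}(q)$ be obtained in the same
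way from the level-restricted Kostka polynomial of \cite{SS2}. For $\xi_1>k$ we set
$K^{(k)}_{l,\xi}=0$. In \cite{FJKLM} these polynomials are indexed by the vector
$\mathbf m$ of multiplicities of the parts of $\xi$. We quote two formulas.

\begin{description}
\item[Raising operators]
On symmetric polynomials in $x,y$ define
\[
(T_aF)(x,y)=\frac{x^{a+1}F(x,qy)-y^{a+1}F(qx,y)}{x-y}.
\]
Then, with $s_\nu$ the Schur polynomial,
\begin{equation}\label{jing}
Q_\xi:=\sum_{j\ge0}K_{j,\xi}(q)\,s_\nu(x,y)=T_{\xi_1}\cdots T_{\xi_N}1 .
\end{equation}
\item[Alternating sum] For $\xi_1\le k$,
\begin{equation}\label{alt}
\begin{split}
K^{(k)}_{l,\xi}={}&\sum_{i\ge0}q^{(k+2)i^2+(l+1)i}K_{2(k+2)i+l,\xi}\\
&-\sum_{i>0}q^{(k+2)i^2-(l+1)i}K_{2(k+2)i-l-2,\xi}.
\end{split}
\end{equation}
\end{description}
Formula \eqref{jing} is Jing's construction of Hall--Littlewood functions
\cite{J,SZ}, specialized to two variables as in \cite[Section 3]{Bi} and rewritten
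in our normalization. Formula \eqref{alt} is proved in \cite{SS1} by a
sign-reversing involution; see also \cite[(6.8)]{SS2}.

\begin{lem}\label{lem:rec}
If $N\le1$, then $K^{(k)}_{l,\xi}=\delta_{|\xi|,l}$. If $N\ge2$ and $\xi_1\le k$, then
\begin{equation}\label{rec}
K^{(k)}_{l,\xi}=K^{(k)}_{l,\xi^+}+q^{(N-1)c}K^{(k)}_{l,\xi^-}.
\end{equation}
\end{lem}
\begin{proof}
In $T_mT_nF$ the coefficients of $F(x,q^2y)$ and $F(q^2x,y)$ depend only on $m+n$.
The coefficient of $F(qx,qy)$ is
\[
-\frac1{x-y}\Bigl(\frac{x^{m+1}(qy)^{n+1}}{x-qy}+\frac{y^{m+1}(qx)^{n+1}}{qx-y}\Bigr).
\]
Subtracting, we obtain
\[
(T_mT_n-T_{m+1}T_{n-1})F=q^n\,\frac{x^{m+1}y^n-x^ny^{m+1}}{x-y}\,F(qx,qy).
\]
In particular $T_b$ commutes with $T_{b+1}$, and
$T_bT_c1=T_{b+1}T_{c-1}1+(qxy)^cT_{b-c}1$. Note also that $T_01=1$ and
$T_a((xy)^cF)=(qxy)^cT_aF$. Reordering $\xi^+$ only moves $b+1$ past parts equal to
$b$. So \eqref{jing} gives
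\begin{equation}\label{recQ}
Q_\xi=Q_{\xi^+}+q^{(N-1)c}(xy)^cQ_{\xi^-}.
\end{equation}

Define a $\C[q^{\pm1}]$-linear functional $\tau$ on Laurent polynomials in $x$ by
\[
\tau(x^{l+1+2(k+2)i})=q^{(k+2)i^2+(l+1)i}\qquad(i\in\Z),
\]
all other powers of $x$ going to zero. Put
$\sigma(F)=\tau\bigl((x-x^{-1})F(x,x^{-1})\bigr)$. Since
$(x-x^{-1})s_\nu(x,x^{-1})=x^{j+1}-x^{-j-1}$, formula \eqref{alt} says that
$K^{(k)}_{l,\xi}=\sigma(Q_\xi)$ for $\xi_1\le k$. The first assertion follows,
because $\tau(x^{a+1}-x^{-a-1})=\delta_{a,l}$ for $0\le a\le k$.

From the definition, $\tau(x^{j+k+2})=q^j\tau(x^{j-k-2})$ for all $j\in\Z$.
A monomial $x^my^n$ of $F$ thus contributes
\[
\tau\bigl(q^nx^{m-n+k+2}-q^mx^{m-n-k-2}\bigr)=0
\]
to $\sigma(T_{k+1}F)$. Hence $K^{(k)}_{l,\xi}=\sigma(Q_\xi)$ holds for $\xi_1=k+1$ as
well. Applying $\sigma$ to \eqref{recQ} gives \eqref{rec}.
\end{proof}

A \emph{path} is a sequence of integers $\mathbf n=(n_1,\dots,n_N)$ such that the
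numbers $p_0=0$, $p_i=p_{i-1}+\xi_i-2n_i$ satisfy
\begin{equation}\label{path}
0\le n_i\le p_{i-1},\qquad 0\le\xi_i-n_i\le k-p_{i-1},\qquad p_N=l .
\end{equation}

\begin{cor}\label{cor:path}
For $\xi_1\le k$ the number of paths is $K^{(k)}_{l,\xi}(1)$.
\end{cor}
\begin{proof}
The representation ring of $\slt$ modulo the class $[k+1]$ has the basis
$[0],\dots,[k]$. The Clebsch--Gordan rule gives $[k+1+j]=-[k+1-j]$ in this ring
for $0\le j\le k+1$. After these cancellations it gives, for $p,a\le k$,
\[
[p][a]=\sum[p+a-2n],\qquad\text{summed over }0\le n\le p,\quad 0\le a-n\le k-p .
\]
So the number of paths is the coefficient of $[l]$ in $[\xi_1]\cdots[\xi_N]$.
Since $[b][c]=[b+1][c-1]+[b-c]$ and $[k+1]=0$, this coefficient has the same
recursion and initial values as $K^{(k)}_{l,\xi}(1)$.
\end{proof}

\subsection{The theorem and two estimates}
Let $V=\fil(\pi_{\xi_1},\dots,\pi_{\xi_N})$, the cyclic vector $v$ being the product
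of the highest weight vectors. Thus $\gr V=\pi_{\xi_1}*\dots*\pi_{\xi_N}$. Writing
$\ch_q$ for the Hilbert polynomial of a graded space, set
\[
\fk_j=\ch_q\gr\bigl(V/S(I_j)\bigr),\qquad
\fk^{(k)}_l=\ch_q\gr\bigl(V/S(I^{(k)}_l)\bigr).
\]

\begin{thm}\label{thm:kostka}
Let $\xi_1\le k$, and let $z_1,\dots,z_N$ be any distinct points.

{\rm(i)} The natural surjection $(\gr V)/S(I^{(k)}_l)\to\gr(V/S(I^{(k)}_l))$ is an
isomorphism. Both spaces have Hilbert polynomial $K^{(k)}_{l,\xi}(q)$.

{\rm(ii)} Formula \eqref{alt} holds with $\fk^{(k)}_l$ and $\fk_j$ in place of
$K^{(k)}_{l,\xi}$ and $K_{j,\xi}$.
\end{thm}

The right ideal $S(I^{(k)}_l)$ is generated by $h_0+l$, $e_0$ and $e_1^{k-l+1}$.
The Weyl element of $SL_2$ preserves the filtration of $V$, and conjugates $e_n$ to
$-f_n$ and $h_0$ to $-h_0$. For $W=V$ or $\gr V$ we may therefore replace
$W/S(I^{(k)}_l)$ by
\[
H(W)=\text{the weight $l$ part of }\ W/(f_0W+f_1^{k-l+1}W).
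\]
In the next two subsections we show that
\begin{align}
\ch_qH(\gr V)&\le K^{(k)}_{l,\xi}(q),\label{upper}\\
\dim H(V)&\ge K^{(k)}_{l,\xi}(1),\label{lower}
\end{align}
where polynomials are compared coefficient by coefficient. The theorem follows at
once from these estimates.

\begin{proof}[Proof of Theorem \ref{thm:kostka}]
The surjection and \eqref{upper} give
\[
\ch_q\gr H(V)\le\ch_qH(\gr V)\le K^{(k)}_{l,\xi}(q).
\]
By \eqref{lower} these are equalities at $q=1$, hence equalities of polynomials.
This proves (i).

Given $j\ge0$, apply (i) with weight $j$ and level $k'=j+|\xi|$. The operator
$e_1^{k'-j+1}$ is zero on $V$, and \eqref{alt} reduces to its first term. Thus
$\fk_j=K_{j,\xi}$, and (ii) follows from (i) and \eqref{alt}.
\end{proof}

\subsection{The upper estimate}\label{sub:upper}
Put
\[
f(w)=\sum_{n\ge0}f_nw^n,\qquad d_a(\xi)=\sum_i\min(a,\xi_i)-a .
\]
For any partition $\xi$, let $A_\xi$ be the quotient of $\C[f_0,f_1,\dots]$ by the
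relations
\begin{equation}\label{rel}
\deg_wf(w)^a\le d_a(\xi)\qquad(a\ge1).
\end{equation}
That is, the coefficients of $w^r$ with $r>d_a(\xi)$ are set to zero. We give the
monomial $f_{n_1}\cdots f_{n_s}$ degree $\sum n_i$ and weight $|\xi|-2s$, so that
$H(A_\xi)$ is a graded space. The case $a=1$ of \eqref{rel} says that $f_n=0$ for
$n\ge N$.

\begin{lem}\label{lem:quot}
The map $1\mapsto v$ makes $\gr V$ a quotient of $A_\xi$.
\end{lem}
\begin{proof}
We have $e_nv=0$ and $h_nv\in\C v$. By the PBW theorem, $\gr V$ is generated from
$v$ by the $f_n$. On $V$ the series $f(w)$ acts as $\sum_if^{(i)}/(1-z_iw)$, where
$f^{(i)}$ is $f$ acting in the $i$-th factor. Since $(f^{(i)})^{\xi_i+1}=0$, the
multinomial expansion shows that
\[
\prod_i(1-z_iw)^{\min(a,\xi_i)}\cdot f(w)^av
\]
is a polynomial of degree at most $d_a(\xi)$. So for $r>d_a(\xi)$ the coefficient
of $w^r$ in $f(w)^av$ is a linear combination of the preceding coefficients. It
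lies in $U_{\le r-1}v$, which means that \eqref{rel} holds in $\gr V$.
\end{proof}

\begin{lem}\label{lem:exact}
Let $N\ge2$ and $\phi=f_{N-1}$. Then $A_\xi/\phi^cA_\xi$ is a quotient of
$A_{\xi^+}$, and the map $1\mapsto\phi^c$ makes $\phi^cA_\xi$ a quotient of $A_{\xi^-}$.
\end{lem}
\begin{proof}
We have $d_a(\xi^+)=d_a(\xi)$ unless $c\le a\le b$. In that range
$d_a(\xi)=a(N-2)+c$ and $d_a(\xi^+)=d_a(\xi)-1$. A product of $a$ of the variables
$f_0,\dots,f_{N-1}$ which has degree $a(N-2)+c$ contains $\phi$ at least $c$ times.
So the additional relations of $A_{\xi^+}$ hold modulo $\phi^c$.

For the second claim, let $\delta(j,a)$ be the degree in $w$ of
$\phi^jf(w)^a\in A_\xi[w]$, with $\deg0=-\infty$. We must show that
$\delta(c,a)\le d_a(\xi^-)$. Comparing the two top coefficients, we can write
\[
w^{N-1}\phi=wf'(w)-(N-2)f(w)+g(w),\qquad \deg_wg\le N-3 .
\]
Multiplication by $\phi^jf(w)^a$ turns this into
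\[
w^{N-1}\phi^{j+1}f(w)^a=
\Bigl(\frac{w}{a+1}\frac{d}{dw}-(N-2)\Bigr)\bigl(\phi^jf(w)^{a+1}\bigr)
+g(w)\,\phi^jf(w)^a .
\]
Therefore $\delta(j+1,a)\le\max\{\delta(j,a+1)-(N-1),\ \delta(j,a)-2\}$.
Applying this $c$ times and using \eqref{rel}, we get
\[
\delta(c,a)\le\max_{0\le j\le c}\bigl\{d_{a+j}(\xi)-j(N-1)-2(c-j)\bigr\}.
\]
It remains to note that for $0\le j\le c$,
\begin{align*}
d_{a+j}(\xi)&\le\sum_{i\le N-2}\bigl(\min(a,\xi_i)+j\bigr)+\min(a+c,b)+c-(a+j)\\
&=d_a(\xi^-)+j(N-1)+2(c-j).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
By Lemma~\ref{lem:quot} it suffices to show that
$\ch_qH(A_\xi)\le K^{(k)}_{l,\xi}$. We prove this by induction for all partitions,
including those with $\xi_1>k$.

If $N\le1$, then $A_\xi/f_0A_\xi$ is spanned by $1$, and the claim is clear.

Let $N=2$ and $\xi_1=b>k$. Then $H(A_\xi)$ is zero or is spanned by $f_1^s$ with
$2s=b+c-l$. The relation \eqref{rel} with $a=c+1$ gives $f_1^{c+1}=0$. So
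$H(A_\xi)\ne0$ would force $s\le c$ and $s\le k-l$. Adding these gives $b\le k$, a
contradiction.

In the remaining cases \eqref{rec} holds: either $\xi_1\le k$, or $N\ge3$ and its
three terms are zero. The functor $H$ is right exact, and $\phi^c$ has degree
$(N-1)c$ and weight $|\xi^-|$. Hence Lemma~\ref{lem:exact} and the induction
hypothesis give
\[
\ch_qH(A_\xi)\le\ch_qH(A_{\xi^+})+q^{(N-1)c}\ch_qH(A_{\xi^-})\le K^{(k)}_{l,\xi}.
\qedhere
\]
\end{proof}

\subsection{The lower estimate}
The space $H(V)$ is the cokernel of a matrix whose entries are polynomials in the
$z_i$. Specialization cannot increase the rank of a matrix. It is thus enough to
prove \eqref{lower} over the field $\C(z_1,\dots,z_N)$, and from now on the $z_i$
are indeterminates.

Identify the dual of $V$ with the polynomials in $u_1,\dots,u_N$ of degree at most
$\xi_i$ in $u_i$, so that the transpose of $f^{(i)}$ is $\partial/\partial u_i$.
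The transpose of $f_n$ is then $D_n=\sum_iz_i^n\,\partial/\partial u_i$. Hence the
dual of $H(V)$ consists of the homogeneous polynomials $\Phi(u)$ of degree
$(|\xi|-l)/2$ such that
\begin{equation}\label{dual}
\deg_{u_i}\Phi\le\xi_i,\qquad D_0\Phi=0,\qquad D_1^{k-l+1}\Phi=0 .
\end{equation}

For $J=\{j_1<\dots<j_r\}\subset\{1,\dots,N\}$, let $\Phi_J$ be the $r\times r$
determinant whose row for $j\in J$ consists of the first $r$ terms of the sequence
\begin{equation}\label{row}
1,\quad u_j,\quad z_j,\quad z_ju_j,\quad z_j^2,\quad z_j^2u_j,\quad\dots
\end{equation}
We put $\Phi_\emptyset=1$. The polynomial $\Phi_J$ is homogeneous of degree
$\lfloor r/2\rfloor$ in $u$, and has degree at most one in each $u_j$. Order the
monomials in $z,u$ lexicographically, with $z_N>u_N>z_{N-1}>\dots>z_1>u_1$.

\begin{lem}\label{lem:det}
We have $D_0\Phi_J=0$ and $D_1^2\Phi_J=0$. If $r$ is odd, then $D_1\Phi_J=0$.
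The leading monomial of $\Phi_J$ is $u_{j_2}u_{j_4}\cdots$ times a monomial in $z$.
\end{lem}
\begin{proof}
Differentiate column by column. The operator $D_0$ turns the column $(z_j^nu_j)$
into the preceding column. The operator $D_1$ turns it into the following column,
if there is one. So $D_0\Phi_J=0$, and $D_1\Phi_J=0$ for odd $r$. For even $r>0$,
$D_1\Phi_J$ is $\Phi_J$ with its last column replaced by $(z_j^{r/2})$, and $D_1$
kills this determinant by the same argument.

The sequence \eqref{row} is increasing. The largest term of the determinant
therefore takes the last entry of row $j_r$, then the last available entry of row
$j_{r-1}$, and so on. It is the diagonal term.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Given a path $\mathbf n$, we build sets $J_1,\dots,J_k$ in $N$ steps, starting from
empty sets. Before step $i$, exactly $p_{i-1}$ of them have odd size. At step $i$ we
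add the element $i$ to $n_i$ of the odd sets and to $\xi_i-n_i$ of the even sets.
This is possible by \eqref{path}, and it leaves $p_i$ odd sets. Put
\[
\Phi_{\mathbf n}=\Phi_{J_1}\cdots\Phi_{J_k}.
\]
Each $i$ lies in $\xi_i$ of the sets, and exactly $k-l$ of the sets are even. By
Lemma~\ref{lem:det} and the Leibniz rule, $\Phi_{\mathbf n}$ satisfies \eqref{dual}.
Its degree in $u$ is $(|\xi|-l)/2$.

The element $i$ occupies an even position in exactly $n_i$ of the sets. So the
leading monomial of $\Phi_{\mathbf n}$ is $u_1^{n_1}\cdots u_N^{n_N}$ times a
monomial in $z$. In a sum $\sum_{\mathbf n}c_{\mathbf n}(z)\Phi_{\mathbf n}$ with
polynomial coefficients, the nonzero terms thus have distinct leading monomials.
Hence the $\Phi_{\mathbf n}$ are linearly independent over $\C(z_1,\dots,z_N)$.
By Corollary~\ref{cor:path} there are $K^{(k)}_{l,\xi}(1)$ of them.
\end{proof}

This completes the proof of Theorem~\ref{thm:kostka}.
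\medskip

\noindent{\bf Example 2.}\quad
Let $k=1$, $l=0$ and $\xi=(1,1,1,1)$. Two applications of Lemma~\ref{lem:exact} show
that $H(V)$ is spanned by $f_3f_1v$, in agreement with $K^{(1)}_{0,\xi}=q^4$. The only
path is $(0,1,0,1)$, and it gives $\Phi=\det(1,u_j,z_j,z_ju_j)_{1\le j\le4}$. The
pairing $D_3D_1\Phi$ is the Vandermonde determinant of the four points, which is
nonzero.

\appendix
\section{The multiplicative formula}

Here we show that Lemma~\ref{lem:local} also gives the dimension formula of
\cite{FJKLM}. The argument establishes a decomposition of the kind found in
\cite{FFu}, one point at a time. Let $[\mu]$, $\mu\in\Pk$, be the basis of the
level $k$ Verlinde algebra of $\g$. We use two known theorems.

\begin{description}
\item[Fusion rule] For $\mu_i\in\Pk$, the dimension of
$\br{L_\lambda,\bigotimes_i\pi_{\mu_i}^*(z_i)}$ is the coefficient of $[\lambda]$ in
$[\mu_1]\cdots[\mu_N]$. See \cite{TUY,T}, and \cite{Be} for this form.
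\item[Complete reducibility] Suppose that each vector of a $\wg$-module is killed by
all sufficiently long products of the raising Chevalley generators, and by a power
of each lowering generator. Then the module is a direct sum of irreducible
integrable highest weight modules \cite[Theorem 10.7]{Kac}.
\end{description}

\begin{thm}
Let $X_1,\dots,X_N$ be right ideals of $U$ containing $B_r$ for some $r\ge1$. Then
\[
\sum_{\lambda\in\Pk}\dim\bigl(L_\lambda/X_1\fusn\dots\fusn X_N(\zz)\bigr)[\lambda]
=\prod_{i=1}^N\Bigl(\sum_{\mu\in\Pk}\dim(L_\mu/X_i)\,[\mu]\Bigr).
\]
\end{thm}
\begin{proof}
Fix $\lambda$ and let $M_i=U/S(X_i)$. By \eqref{fus} and \eqref{cyc}, the spaces to be
compared are $\br{L_\lambda,\bigotimes_iM_i(z_i)}$ and $\br{L_\mu,M_i}$. Let
$\mathfrak J\subset U$ be the common annihilator of the modules $(L_\mu/B_r)^*$,
$\mu\in\Pk$, and of the $N$ actions on $C_r^*$ given by \eqref{crt}. It has finite
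codimension by Lemma~\ref{lem:fin}. As in the proof of Theorem~\ref{thm:equiv},
replacing $M_i$ by $M_i/\mathfrak JM_i$ changes none of these spaces. So we may assume
that all $M_i$ are finite-dimensional.

Fix $i$ and take $W=L_\lambda\otimes E$ as in Lemma~\ref{lem:local}. For $n\ge r$, let
$W_n^\circ\subset W^*$ be the subspace killed by $\g\otimes u^n\C[u]$. It is
$\g[u]$-stable, and it is finite-dimensional because it lies in $(C_n\otimes E)^*$.
For $m\ge0$ we have $(\g\otimes u^{-m})W^\circ_n\subset W^\circ_{n+m}$. Hence
$W^\circ=\bigcup_nW_n^\circ$ is a $\wg$-module of level $k$.

We check that $W^\circ$ is completely reducible. The Lie algebra
$\hh+\gn_++\g\otimes u\C[u]$ acts on $W_n^\circ$ through a solvable quotient. By
Lie's theorem, the raising generators act by strictly triangular matrices in a
common basis. The $f_\alpha$ are nilpotent on $W_n^\circ$. Finally, an
$\sh$-eigenvector of $W^*$ that is killed by a power of $\se$ has nonzero components
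only in irreducible $\slt$-factors of bounded dimension. It is therefore killed by a
power of $\sff$.

Thus $W^\circ=\bigoplus_{\mu\in\Pk}(L_\mu^\vee)^{\oplus m_\mu}$, where $L_\mu^\vee$ is
the graded dual of $L_\mu$, with $t$ renamed $u$. Let $M'$ be a finite-dimensional
module killed by $B_r$. A homomorphism $M'(z_i)\to W^*$ takes values in $W^\circ$.
A homomorphism $M'\to L_\mu^*$ takes values in $L_\mu^\vee$, since $L_\mu/B_r$ is
graded and finite-dimensional. Hence
\[
\dim\br{W,M'(z_i)}=\sum_\mu m_\mu\dim\br{L_\mu,M'} .
\]
As $L_\mu/B_1=\pi_\mu$, the choice $M'=\pi_\mu^*$ gives
$m_\mu=\dim\br{W,\pi_\mu^*(z_i)}$. Using this for $i=1,\dots,N$ in turn, we obtain
\[
\dim\Bigl\langle L_\lambda,\bigotimes_iM_i(z_i)\Bigr\rangle
=\sum_{\mu_1,\dots,\mu_N}
\dim\Bigl\langle L_\lambda,\bigotimes_i\pi_{\mu_i}^*(z_i)\Bigr\rangle
\prod_i\dim\br{L_{\mu_i},M_i}.
\]
The fusion rule now gives the theorem.
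\end{proof}

\end{document}
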